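# Memory of Linear Recurrent Networks with Stationary Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forgetting curves attainable by large linear recurrent networks are characterized for every stationary input. A curve is attainable if and only if its nonincreasing envelope satisfies one integral inequality, in which each level of recall is charged the bandwidth needed to carry it. The converse rests on the fact that a linear recurrence pays for all shorter lags whenever it recalls a long one, even if the input is perfectly predictable. The optimal networks are all-pass filters with a shaped group delay. For a single lag $k$ and $N$ states, the best recall is asymptotically the largest input power in a fraction $N/k$ of the frequencies. This determines the sharp form of the uncertainty principle of François, Orvieto, and Bach for arbitrary spectra, with a closed form for autoregressive inputs.

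## I. Introduction

Let $\{u_t\}$ be a real, wide-sense stationary process with zero mean and unit variance. A *network* with $N$ states is a recursion
$$x_t=Ax_{t-1}+b\,u_t,\qquad A\in\mathbb C^{N\times N},\quad b\in\mathbb C^N,$$
where all eigenvalues of $A$ lie in the open unit disc. Its *recall* at lag $k\ge0$ is
$$m(k)=1-\min_{c\in\mathbb C^N}E\,|u_{t-k}-c^{\mathsf T}x_t|^2 ,$$
and $k\mapsto m(k)$ is its forgetting curve. We call $f:(0,\infty)\to[0,1]$ *achievable* if there are networks with $N=1,2,\ldots$ states whose recalls satisfy
$$\liminf_{N\to\infty}m_N(\lfloor xN\rfloor)\ge f(x)\qquad\text{for all }x>0 .$$
The problem is to find all achievable $f$.

For white input, Jaeger [1] showed that $m(k)$ is nonincreasing and that $\sum_k m(k)\le N$. In particular, $m(k)\le N/(k+1)$. François, Orvieto, and Bach [2] studied a single long lag as a model of the copy task for state-space models. They proved the white-noise bound, together with an upper bound of order $N/((1-a)k)$ for autoregressive input with correlation $a$. They also constructed a diagonal filter whose recall is of order $N/k$. Their constants do not match, so the optimal recall was left undetermined.

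Correlation makes the problem harder in a basic way. If the spectrum has gaps, a readout may be enormous on the gaps at no cost. It can then extrapolate the input, and the monotonicity argument for white noise breaks down.

We solve the problem with no assumption on the spectrum. Let $\sigma$ be normalized Lebesgue measure on the unit circle $\mathbb T$. Write the spectral measure of the input as $d\mu=S\,d\sigma+d\mu_s$, with $\mu_s$ singular. Define
$$M(w)=\mu_s(\mathbb T)+\sup_{\sigma(E)\le w}\int_E S\,d\sigma,\qquad 
\Lambda(m)=\min\{w\ge0:M(w)\ge m\}. \tag{1}$$
Thus $M(w)$ is the largest power that fits in bandwidth $w$, and $\Lambda(m)$ is the least bandwidth that holds power $m$. Theorem 4.1 states that $f$ is achievable if and only if
$$\int_0^\infty\Lambda\bigl(f^*(x)\bigr)\,dx\le1,\qquad\text{where } f^*(x)=\sup_{y\ge x}f(y). \tag{2}$$
It follows that the best recall at lag $k$ tends to $M(w)$ when $N/k\to w\in(0,\infty)$. For autoregressive input this limit is
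$$\frac2\pi\arctan\Bigl(\frac{1+|a|}{1-|a|}\tan\frac{\pi w}2\Bigr),\qquad 0<w<1 .$$

Several other lines of work bear on the question. The bound on total memory was extended to nonlinear systems by Dambre et al. [3], and to dependent inputs by Gonon, Grigoryeva, and Ortega [4]. Marzen [5] compared memory with prediction for correlated inputs. White, Lee, and Sompolinsky [6] and Ganguli, Huh, and Sompolinsky [7] analyzed networks with internal noise. Legendre memory units [8] and HiPPO [9] are explicit networks for storing a window of the past. These papers bound total memory or analyze particular designs, whereas (2) describes the whole attainable region.

Our proof uses three known ideas. The first is the count of degrees of freedom in a time–frequency region, due to Szegő [10] and Landau and Pollak [11]. The second is Kronecker's observation that a rational symbol has a Hankel operator of finite rank [12]. The third is the design rule that an all-pass filter needs one pole for each $2\pi$ of area under its group delay; see Abel and Smith [13]. The main new step is Lemma 4.1, which replaces monotonicity for arbitrary spectra.

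Section II collects preliminaries. Section III treats the easier problem in which the state is unconstrained. Section IV states the characterization and proves the converse, and Section V constructs optimal networks. Section VI works out examples.

## II. Mathematical Preliminaries

### A. Readouts and model spaces

Write $z=e^{i\theta}$. Unlabelled integrals over $\mathbb T$ and the norms $\|\cdot\|_p$ refer to $\sigma$. For a weight $W\ge0$, put $\|g\|_W^2=\int|g|^2W$. Let $P$ be the orthogonal projection of $L^2(\sigma)$ onto the Hardy space $H^2$.

The correspondence $u_{t-j}\mapsto z^j$ is an isometry into $L^2(\mu)$. It carries the readouts of a network to
$$\mathcal K=\{c^{\mathsf T}(I-zA)^{-1}b:\ c\in\mathbb C^N\},$$
a space of bounded analytic functions of dimension at most $N$. Hence
$$1-m(k)=\min_{r\in\mathcal K}\int|z^k-r|^2\,d\mu. \tag{3}$$
If $A$ and $b$ are real, the minimum is attained by a real $c$, since the input is real.

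**Lemma 2.1 (Kronecker).** *If $r\in\mathcal K$ and $v\in L^2(\sigma)$, then $P(rv)-rPv\in\mathcal K$.*

*Proof.* For $v=z^n$ with $n\ge0$, the expression vanishes. For $v=z^{-n}$ with $n\ge1$, it equals $c^{\mathsf T}A^n(I-zA)^{-1}b$. The expression is linear and continuous in $v$, and $\mathcal K$ is closed. ∎

Let $B(z)=\prod_{l=1}^n(z-a_l)/(1-\bar a_lz)$, with $|a_l|<1$, be a Blaschke product. On the circle $B=e^{i\varphi}$, where the *group delay*
$$\varphi'(\theta)=\sum_{l=1}^n\frac{1-|a_l|^2}{|e^{i\theta}-a_l|^2} \tag{4}$$
is a sum of Poisson kernels. The model space of $B$ is [14]
$$K_B=H^2\ominus BH^2=\{p/q:\deg p<n\},\qquad q(z)=\prod_l(1-\bar a_lz).$$
It is the readout space of the companion-form network with $(I-zA)^{-1}b=(1,z,\ldots,z^{n-1})^{\mathsf T}/q$. This network is real if the zeros of $B$ are closed under conjugation.

If $B_1$ divides $B$, then $K_{B_1}\subset K_B$. Also,
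$$PF-B\,P(\bar BF)\in K_B\qquad\text{for all }F\in L^2(\sigma), \tag{5}$$
because this function lies in $H^2$ and is orthogonal to $BH^2$.

### B. Water-filling

For a weight $W$ and $\lambda>0$, put $D_W(\lambda)=\int\min\{W,\lambda\}$.

**Lemma 2.2.** *For $0\le m\le1$,*
$$\Lambda(m)=\sup_{\lambda>0}\Bigl(\frac{D_S(\lambda)-(1-m)}{\lambda}\Bigr)^+. \tag{6}$$
*The function $\Lambda$ is continuous, convex, and nondecreasing, with $\Lambda(0)=0$ and $\Lambda\le1$. The function $M$ is continuous.*

*Proof.* If $\sigma(E)\le w$, then $\int_{E^c}S\ge D_S(\lambda)-\lambda w$. Equality holds when $\sigma(E)=w$ and $\{S>\lambda\}\subset E\subset\{S\ge\lambda\}$. Such a pair $(E,\lambda)$ exists for $0<w<\sigma\{S>0\}$, and the remaining values of $w$ follow by letting $\lambda\to0$ or $\lambda\to\infty$. Therefore
$$1-M(w)=\sup_{\lambda>0}\bigl(D_S(\lambda)-\lambda w\bigr),$$
which gives (6).

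By (6), $\Lambda$ is convex, nondecreasing, and lower semicontinuous. It is at most $1$ because $M(1)=1$. A finite, convex, lower semicontinuous function on $[0,1]$ is continuous. Continuity of $M$ follows from the integrability of $S$. ∎

### C. Two inequalities

Ky Fan's principle says that, for a positive operator $G$ of finite rank, the maximum of $\operatorname{tr}(\Pi G)$ over orthogonal projections of rank at most $N$ is the sum of the $N$ largest eigenvalues of $G$.

M. Riesz's theorem [15] gives an absolute constant $C_4$ that bounds the norms of both $P$ and $I-P$ on $L^4(\sigma)$.

## III. Memory Without a Recurrence

We first allow the state to be any $N$ square-integrable random variables, with recall still defined by the best linear readout. The estimate obtained here will be reused for networks.

Fix a grid $0=y_0<y_1<\cdots<y_J$, and put
$$\Delta_i=y_i-y_{i-1},\qquad I_i=\{t\in\mathbb Z:\ y_{i-1}N<t\le y_iN\}.$$

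**Lemma 3.1.** *Let $W\ge0$ be bounded, let $\mathcal J\subset\{1,\ldots,J\}$, and fix $\lambda_i>0$ for $i\in\mathcal J$. Uniformly over subspaces $V\subset L^2(W d\sigma)$ of dimension at most $N$,*
$$\sum_{i\in\mathcal J}\frac1{\lambda_i}\sum_{t\in I_i}\Bigl(D_W(\lambda_i)-\operatorname{dist}_W(z^t,V)^2\Bigr)\le N+o(N). \tag{7}$$

*Proof.* Let $\Pi$ be the projection onto $V$. On $L^2(Wd\sigma)$ define
$$F_i=\sum_{t\in I_i}\langle\,\cdot\,,z^t\rangle_W\,z^t,\qquad G_i=\min\{F_i/\lambda_i,\,1\},$$
where the minimum is taken by functional calculus. Then $F_i=\lambda_iG_i+(F_i-\lambda_i)^+$.

The nonzero eigenvalues of $F_i$ are those of the Toeplitz matrix $T(W)$ of order $|I_i|$. Since $T(W)-\lambda_i\preceq T((W-\lambda_i)^+)$, we have
$$\operatorname{tr}(F_i-\lambda_i)^+\le|I_i|\int(W-\lambda_i)^+ .$$
Consequently,
$$\sum_{t\in I_i}\|\Pi z^t\|_W^2=\operatorname{tr}(\Pi F_i)\le\lambda_i\operatorname{tr}(\Pi G_i)+|I_i|\int(W-\lambda_i)^+ .$$
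Now $\operatorname{dist}_W(z^t,V)^2=\int W-\|\Pi z^t\|_W^2$ and $D_W(\lambda)=\int W-\int(W-\lambda)^+$. So the left side of (7) is at most $\operatorname{tr}(\Pi G)$, where $G=\sum_{i\in\mathcal J}G_i$.

Write $G=CC^*$, where $C$ is the block row with entries $G_i^{1/2}$. Then $C^*C=\operatorname{diag}(G_i)+R$, where $R$ collects the off-diagonal blocks. The operators $CC^*$ and $C^*C$ have the same nonzero eigenvalues, and $0\preceq G_i\preceq I$. Ky Fan's principle therefore gives
$$\operatorname{tr}(\Pi G)\le N+\sqrt N\,\|R\|_{\rm HS}.$$

Since $G_i\preceq F_i/\lambda_i$,
$$\|R\|_{\rm HS}^2=\sum_{i\ne j}\operatorname{tr}(G_iG_j)\le\sum_{i\ne j}\frac{\operatorname{tr}(F_iF_j)}{\lambda_i\lambda_j}.$$
For $i\ne j$ the intervals $I_i$ and $I_j$ are disjoint, so
$$\operatorname{tr}(F_iF_j)=\sum_{s\in I_i,\ t\in I_j}|\hat W(t-s)|^2\le\sum_{n\in\mathbb Z}\min\{|n|,|I_i|\}\,|\hat W(n)|^2 .$$
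The last sum is $o(N)$ by dominated convergence, because $\hat W\in\ell^2$. ∎

For $0<\eta<1$, define the truncated weight
$$W_\eta=S\,1_{\{\eta\le S\le1/\eta\}}.$$
Then $W_\eta\,d\sigma\le d\mu$, and $D_{W_\eta}(\lambda)\uparrow D_S(\lambda)$ as $\eta\downarrow0$.

**Proposition 3.1.** *Consider arbitrary states of dimension $N$, with $N\to\infty$ along any sequence. Let $a_i$ be the lower limit of the average of $m_N(k)$ over $k\in I_i$. Then $\sum_i\Delta_i\Lambda(a_i)\le1$.*

*Proof.* Project the span of the state onto the closed span of the input, which we identify with $L^2(\mu)$. Then map it into $L^2(W_\eta d\sigma)$ by restriction. Both maps are contractions, so the image $V$ satisfies $\operatorname{dist}_{W_\eta}(z^k,V)^2\le1-m_N(k)$. Lemma 3.1 gives
$$\sum_{i\in\mathcal J}\Delta_i\,\frac{D_{W_\eta}(\lambda_i)-(1-a_i)}{\lambda_i}\le1 .$$
Let $\eta\to0$, optimize over $\mathcal J$ and the $\lambda_i$, and apply (6). ∎

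This proposition gives no bound at a single lag, since an unconstrained state can hold $u_{t-k}$ in one coordinate. The next section shows that a linear recurrence cannot do this.

## IV. Characterization of Achievable Forgetting Curves

**Theorem 4.1.** *For every stationary input, a function $f:(0,\infty)\to[0,1]$ is achievable if and only if*
$$\int_0^\infty\Lambda\bigl(f^*(x)\bigr)\,dx\le1 .$$
*When this holds, $f$ is achieved by real networks whose matrices $A$ have distinct eigenvalues.*

We prove necessity here and sufficiency in Section V.

For white input, one passes from lag $k$ to lag $k-j$ by replacing a readout $r$ with $P(z^{-j}r)$. In general this fails, because $r$ may be huge where $S$ is small, and $P$ spreads those values over the circle. We instead apply Lemma 2.1 to a shifted indicator of a set on which $r$ is bounded. The result is again a readout, and it does not depend on the large values of $r$.

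**Lemma 4.1.** *Let $W=W_\eta$, $E=\{W>0\}$, and $0<\varepsilon<1$. There is a constant $L=L(W,\varepsilon)$ with the following property. Take any network, any $k\ge0$, and any $r\in\mathcal K$ with $\|z^k-r\|_W\le1$. Then there is a set $\Gamma\subset E$ with $\int_{E\setminus\Gamma}W\le\varepsilon$ such that, for all but at most $L$ integers $t\in[0,k]$, some $r_t\in\mathcal K$ satisfies*
$$\int_\Gamma|z^t-r_t|^2\,W\le\|z^k-r\|_W^2+\varepsilon. \tag{8}$$

*Proof.* Put $e=z^k-r$, $\delta=\varepsilon/5$, and $R=\varepsilon^{-1/2}$. A second level $R'\ge R$, depending only on $\eta$ and $\varepsilon$, is chosen below. Define
$$\Gamma=E\cap\{|e|\le R\},\qquad \chi=1_{E\cap\{|e|\le R'\}},\qquad h=e\chi .$$
By Chebyshev's inequality and the bound $W\ge\eta$ on $E$,
$$\int_{E\setminus\Gamma}W\le\varepsilon,\qquad\|1_E-\chi\|_2\le\frac1{\sqrt\eta\,R'} .$$

For $0\le t\le k$, let $j=k-t$ and
$$r_t=P(rz^{-j}\chi)-r\,P(z^{-j}\chi).$$
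By Lemma 2.1, $r_t\in\mathcal K$. We have $rz^{-j}\chi=z^t\chi-z^{-j}h$, and $\chi=1$ on $\Gamma$. Hence
$$z^t-r_t=P(z^{-j}h)+\Bigl[(I-P)(z^t\chi)+r\,P(z^{-j}\chi)\Bigr]\qquad\text{on }\Gamma. \tag{9}$$

*The bracket.* Let
$$\tau(n)=\Bigl(\sum_{|l|\ge n}|\widehat{1_E}(l)|^2\Bigr)^{1/2},$$
so that $\tau(n)\to0$. Both $\|(I-P)(z^t\chi)\|_2$ and $\|P(z^{-j}\chi)\|_2$ are at most $\|1_E-\chi\|_2+\tau(\min\{t,j\})$. On $\Gamma$ we have $|r|\le R+1$ and $W\le1/\eta$. So the norm of the bracket in $L^2(1_\Gamma Wd\sigma)$ is at most
$$\frac{R+2}{\sqrt\eta}\Bigl(\frac1{\sqrt\eta\,R'}+\tau(\min\{t,j\})\Bigr).$$
Fix $R'$ and an integer $n_1$ so large that this is at most $\delta$ whenever $\min\{t,j\}\ge n_1$. This excludes at most $2n_1$ values of $t$.

*The first term.* Write $g=z^{-j}h$, $g_+=Pg$, and $g_-=g-g_+$. Expanding $\|g_++g_-\|_W^2$ and using $\|g\|_W\le\|e\|_W$, we get
$$\|g_+\|_W^2\le\|e\|_W^2+2\Bigl|\int Wg_+\overline{g_-}\Bigr|. \tag{10}$$
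Choose a trigonometric polynomial $W_0$, of degree $d$ say, such that
$$2C_4^2R'^2\,\|W-W_0\|_2\le\delta/2 .$$
Since $|g|\le R'$, Hölder's inequality and Riesz's theorem give
$$2\Bigl|\int(W-W_0)g_+\overline{g_-}\Bigr|\le\delta/2 .$$

The integral against $W_0$ involves only the coefficients $\hat g(l)$ with $-d\le l<d$. Therefore
$$2\Bigl|\int W_0g_+\overline{g_-}\Bigr|\le\|W_0\|_\infty\,\beta_j,\qquad \beta_j=\sum_{l=-d}^{d-1}|\hat h(j+l)|^2 .$$
By Parseval's identity, $\sum_j\beta_j\le2dR'^2$. Hence $\|W_0\|_\infty\beta_j\le\delta/2$ for all but at most $4dR'^2\|W_0\|_\infty/\delta$ values of $j$. For the remaining $j$, (10) yields $\|g_+\|_W^2\le\|e\|_W^2+\delta$.

Outside the two exceptional sets, (9) and $\|e\|_W\le1$ give
$$\int_\Gamma|z^t-r_t|^2W\le\Bigl(\sqrt{\|e\|_W^2+\delta}+\delta\Bigr)^2\le\|e\|_W^2+5\delta .$$
The bounds on the sizes of the exceptional sets depend only on $W$ and $\varepsilon$. ∎

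**Proposition 4.1.** *Consider networks with $N$ states, with $N\to\infty$ along any sequence. Suppose that $k_i(N)/N\to x_i\ge y_i$ for $1\le i\le J$, and let $a_i=\liminf m_N(k_i(N))$. Then $\sum_i\Delta_i\Lambda(a_i)\le1$.*

*Proof.* Fix $\eta$ and $\varepsilon$, and let $W=W_\eta$. By (3), for each $i$ there is a readout $r$ with
$$\|z^{k_i}-r\|_W^2\le1-m_N(k_i)\le 1.$$
Apply Lemma 4.1 to it, and call the resulting set $\Gamma_i$. Put $\Gamma=\bigcap_i\Gamma_i$ and $V=1_\Gamma\mathcal K$.

The space $V$ has dimension at most $N$, and $\int_{E\setminus\Gamma}W\le J\varepsilon$. Since $x_i\ge y_i$, all but $o(N)$ of the integers $t\in I_i$ lie in $[0,k_i]$. Thus (8) shows that
$$\operatorname{dist}_W(z^t,V)^2\le1-m_N(k_i)+(J+1)\varepsilon$$
for all but $o(N)$ values of $t\in I_i$. For the other values the squared distance is at most $1$.

Lemma 3.1 is uniform in $V$, so
$$\sum_{i\in\mathcal J}\Delta_i\,\frac{D_{W_\eta}(\lambda_i)-(1-a_i)-(J+1)\varepsilon}{\lambda_i}\le1 .$$
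Let $\varepsilon\to0$ and then $\eta\to0$. Optimizing over $\mathcal J$ and the $\lambda_i$ and using (6) completes the proof. ∎

*Proof of necessity in Theorem 4.1.* Let $f$ be achievable. For any grid and any $x_i\ge y_i$, Proposition 4.1 with $k_i=\lfloor x_iN\rfloor$ gives $\sum_i\Delta_i\Lambda(f(x_i))\le1$. Take the supremum over each $x_i\geq y_i$. As $\Lambda$ is continuous and nondecreasing,
$$\sum_i\Delta_i\,\Lambda\bigl(f^*(y_i)\bigr)\le1 .$$
These are lower Riemann sums of the nonincreasing function $\Lambda\circ f^*$, and their supremum is its integral. ∎

## V. Optimal Networks

An all-pass network retains each frequency for a time equal to its group delay. By (4), the mean group delay equals the number of states. We show that this budget can be distributed over frequencies in any prescribed way.

**Proposition 5.1.** *Let $1\ge w_1\ge\cdots\ge w_J\ge0$ satisfy $\sum_i\Delta_iw_i<1$, and let $\varepsilon>0$. For all large $N$ there is a real network with $N$ states and distinct eigenvalues such that*
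$$m(k)\ge M(w_i)-\varepsilon\qquad\text{for }0\le k\le y_iN,\quad 1\le i\le J .$$

*Proof.* **Step 1: the required delay.** The measure $\mu$ is symmetric under $\theta\mapsto-\theta$. Choose symmetric sets $E_1\supset\cdots\supset E_J$ with $\sigma(E_i)=w_i$ on which $S$ is largest, breaking ties by $|\theta|$. Let $Z$ be a symmetric $\sigma$-null Borel set that carries $\mu_s$. Then $\mu(E_i\cup Z)=M(w_i)$.

By inner regularity there are symmetric compact sets $C_i\subset E_i\cup Z$ with $\mu(C_i)\ge M(w_i)-\varepsilon/2$. Put
$$\zeta=\max_i\,y_i1_{C_i}.$$
This function is even and upper semicontinuous. Outside $Z$ it is at most $\sum_i\Delta_i1_{E_i}$, so $\int\zeta<1$.

A bounded upper semicontinuous function is a decreasing limit of continuous functions. Hence there are $\gamma>0$ and an even continuous function $T$ with
$$T\ge\zeta+3\gamma,\qquad\int T<1 .$$

**Step 2: the filter.** Choose $\rho<1$ such that the Poisson integral of $T$ at radius $\rho$ is at least $T-\gamma$. Approximate $T\,d\sigma$ weakly by symmetric measures $\alpha\sum_{l=1}^{n_0}\delta_{\vartheta_l}$ with total mass $\alpha n_0=\int T$. Their Poisson integrals at radius $\rho$ converge uniformly to that of $T$.

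Fix $n_0$ large, and let $B_0=e^{i\varphi}$ be the Blaschke product with zeros $\rho e^{i\vartheta_l}$. By (4),
$$\alpha\varphi'\ge\zeta+\gamma\ \text{ on }\mathbb T,\qquad\alpha n_0<1. \tag{11}$$
Set
$$n=\lceil\alpha N\rceil,\qquad\ell=N-nn_0,\qquad B=z^\ell B_0^n .$$
For large $N$, the product $B$ has degree $N$, and $\ell$ grows linearly with $N$. Take the real network whose readout space is $K_B$. This space contains $1,z,\ldots,z^{\ell-1}$, so lags $k<\ell$ are recalled exactly. It also contains $K_{B_0^n}$.

**Step 3: the readouts.** Fix $i$. By (11), there is a smooth function $\chi:\mathbb T\to[0,1]$ that equals $1$ on $C_i$ and is supported in $\{\alpha\varphi'>y_i+\gamma/2\}$. For $\ell\le k\le y_iN$, define
$$r=P(z^k\chi)-B_0^n\,P\bigl(\overline{B_0}^{\,n}z^k\chi\bigr).$$
By (5), $r\in K_{B_0^n}\subset K_B$. We claim that $\|r-z^k\chi\|_\infty\to0$ uniformly in $k$.

First,
$$\|(I-P)(z^k\chi)\|_\infty\le\sum_{l<-\ell}|\hat\chi(l)|\to0 .$$
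Next, for $j\ge0$, the $j$th Fourier coefficient of $\overline{B_0}^{\,n}z^k\chi$ is
$$\int\chi\,e^{-i\Psi},\qquad\Psi(\theta)=n\varphi(\theta)+(j-k)\theta .$$
On the support of $\chi$ we have $\Psi'\ge\gamma N/2+j$, while $\Psi''$ and $\Psi'''$ are $O(N)$. Two integrations by parts bound the coefficient by $O((N+j)^{-2})$, uniformly in $k$. Summing over $j\ge0$ gives
$$\bigl\|P\bigl(\overline{B_0}^{\,n}z^k\chi\bigr)\bigr\|_\infty=O(1/N),$$
which proves the claim.

Because the approximation is uniform, it also controls the singular part of $\mu$. Thus
$$\int|z^k-r|^2d\mu\le\int(1-\chi)^2d\mu+o(1)\le1-M(w_i)+\varepsilon/2+o(1).$$

Finally, for fixed $N$, perturb the zeros of $B$ to distinct points that remain closed under conjugation. Keep the numerators of the finitely many readouts fixed. These readouts then change by an arbitrarily small amount in the uniform norm, so the stated bounds persist. ∎

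*Proof of sufficiency in Theorem 4.1.* Suppose that (2) holds, and fix $0<\varepsilon<1$. Define
$$w(x)=\Lambda\bigl((1-\varepsilon)f^*(x)\bigr)\quad(x>0),\qquad w(0)=1 .$$
This function is nonincreasing. Since $\Lambda$ is convex and $\Lambda(0)=0$, we have $\int_0^\infty w\le1-\varepsilon$.

Take $y_i=i\varepsilon/2$, with $y_J\ge1/\varepsilon$, and put $w_i=w(y_{i-1})$. Then
$$\sum_i\Delta_iw_i\le\varepsilon/2+\int_0^\infty w<1 .$$
If $k\in I_i$, then $M(w_i)\ge(1-\varepsilon)f^*(k/N)$. Proposition 5.1 therefore provides, for all large $N$, networks with
$$m_N(k)\ge f^*(k/N)-2\varepsilon\qquad\text{for }1\le k\le N/\varepsilon .$$
Let $\varepsilon$ tend to zero sufficiently slowly with $N$. Since $f^*(\lfloor xN\rfloor/N)\ge f(x)$, the resulting networks achieve $f$. ∎

**Corollary 5.1 (A single lag).** *If $N\to\infty$ and $N/k\to w\in(0,\infty)$, then the supremum of $m(k)$ over networks with $N$ states tends to $M(w)$.*

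*Proof.* Apply Proposition 4.1 with $J=1$ and $y_1=x_1=1/w$. Every subsequential limit $a$ of the recall satisfies $\Lambda(a)\le w$, and hence $a\le M(w)$.

For the lower bound, apply Proposition 5.1 with $w_1<\min\{w,1\}$ and $1/w<y_1<1/w_1$. Then let $w_1\uparrow\min\{w,1\}$ and $\varepsilon\to0$. ∎

**Corollary 5.2 (Weighted recall).** *Let $g:(0,\infty)\to[0,\infty)$ be bounded, nonincreasing, and integrable. Then*
$$\lim_{N\to\infty}\ \sup\ \frac1N\sum_{k\ge1}g(k/N)\,m(k)=\mu_s(\mathbb T)\int_0^\infty g+\sup_{\Omega}\iint_\Omega g(x)S(\theta)\,d\sigma\,dx, \tag{12}$$
*where $\Omega\subset\mathbb T\times(0,\infty)$ has $(\sigma\times dx)$-measure at most $1$. The limit is the same whether the supremum on the left is over networks or over arbitrary states of dimension $N$.*

*Proof.* Slicing $\Omega$ at each $x$ shows that the right side is the supremum of $\int g(x)M(w(x))\,dx$ over $w\ge0$ with $\int w\le1$. Since $g$ is nonincreasing, we may replace $w$ by its decreasing rearrangement. Then $f=M\circ w$ satisfies (2), and Theorem 4.1 with Fatou's lemma gives the lower bound for networks.

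For the upper bound with arbitrary states, discard a tail of $g$ with small integral. Majorize the rest by a step function that is close to it in $L^1$. Pass to a subsequence along which the averages $a_i$ in Proposition 3.1 converge. The step function $w=\Lambda(a_i)$ on $(y_{i-1},y_i]$ has integral at most $1$, and $a_i\le M(\Lambda(a_i))$. Letting the approximation errors tend to zero gives the bound. ∎

The optimal region in (12) consists of the points where $g(x)S(\theta)$ is largest. So the best design is found by water-filling in time and frequency, and its group delay traces the upper edge of the filled region.

## VI. Autoregressive and Band-Limited Inputs

Suppose that $Eu_tu_{t+j}=a^{|j|}$ with $|a|<1$. Then
$$S(\theta)=\frac{1-a^2}{1-2a\cos\theta+a^2}.$$

**Theorem 6.1.** *For this input, if $N\to\infty$ and $N/k\to w\in(0,1)$, the least mean-square error in recalling $u_{t-k}$ tends to*
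$$1-\frac2\pi\arctan\Bigl(\frac{1+|a|}{1-|a|}\tan\frac{\pi w}2\Bigr).$$
*A curve $f$ is achievable if and only if*
$$\frac2\pi\int_0^\infty\arctan\Bigl(\frac{1-|a|}{1+|a|}\tan\frac{\pi f^*(x)}2\Bigr)dx\le1 ,$$
*where the arctangent is read as $\pi/2$ when $f^*(x)=1$.*

*Proof.* The best set in (1) is an arc of length $2\pi w$, centered at $0$ if $a\ge0$ and at $\pi$ if $a<0$. Integrating the Poisson kernel over this arc gives
$$M(w)=\frac2\pi\arctan\Bigl(\frac{1+|a|}{1-|a|}\tan\frac{\pi w}2\Bigr).$$
Invert this to obtain $\Lambda$, and apply Corollary 5.1 and Theorem 4.1. ∎

For small $w$, the optimal recall is asymptotic to $w(1+|a|)/(1-|a|)$. This is the sharp constant in the autoregressive bound of [2]. For $a=0$, condition (2) becomes $\int f^*\le1$, so Jaeger's two restrictions are asymptotically the only ones.

Now suppose that $S=1/\beta$ on a symmetric measurable set of measure $\beta$, and that $S=0$ elsewhere. Then $\Lambda(m)=\beta m$, and $f$ is achievable exactly when $\int f^*\le1/\beta$. For $\beta<1$ this input is perfectly predictable from its past. Even so, recalling it at lag $k$ with vanishing error requires $(\beta-o(1))k$ states, and $(\beta+o(1))k$ states suffice.

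## VII. Concluding Remarks

Condition (2) says that one state holds one unit of area in the time–frequency plane. The recurrence adds a single restriction, namely that the stored region must extend back from the present. For objectives that favor recent inputs, Corollary 5.2 shows that this restriction costs nothing.

Three questions are not answered here.

1. Our results are asymptotic, and the error terms depend on the spectrum. What is the rate of convergence when $S$ is smooth?
2. The proof of Lemma 4.1 uses time invariance. Does Corollary 5.1 remain true, for spectra with gaps, when $A$, $b$, and $c$ may vary with time?
3. Lemma 4.1 allows readouts of arbitrary size. What replaces (2) when the state is corrupted by noise, as in [6] and [7]?
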